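# Echoes and Revival Echoes of Interacting Atoms in a Weakly Anharmonic Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a condensate that obeys the one-dimensional Gross–Pitaevskii equation in a weakly quartic trap and is displaced twice, by $d_1$ at $t=0$ and by $d_2$ at $t=\tau$. For large $d_1$ and sufficiently small anharmonicity $\beta$, we prove a closed formula for $\langle x(t)\rangle$ with an error bound. It gives the height and shape of the echoes, revivals and revival echoes at $t\approx mT_x+k\tau$, where $T_x$ is the revival time. It holds to all orders in $d_1d_2$ and in $ut/d_1^2$, where $u$ is the interaction strength. Earlier formulas apply only to $u=0$. We find that the early pulses have Bessel-function heights for all $|u|\le\beta d_1^{5/3-\epsilon}$. For $\beta\le|u|\le\beta d_1^{3/2-\epsilon}$ we follow the pulses until they decay. Without the second displacement, repulsion delays the revivals, and they fade at $t\sim d_1^2/|u|$. With it, all pulses fade sooner by a factor $\ln d_1$. Before they do, the interactions create a post-revival echo at $mT_x+\tau$ that is absent, at this order, for an ideal gas.

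## I. Introduction

When the frequency of an oscillator depends on its energy, the response to a sudden displacement dephases. A second displacement at time $\tau$ can undo part of the dephasing and produce echoes at multiples of $\tau$ [2,3]. In a quantum oscillator the response also returns unaided at multiples of a revival time $T_x$ [4]. Herrera, Antonsen, Ott and Fishman [1] found that the two effects combine into *revival echoes* on both sides of each revival. Their model is of second order in the second displacement and neglects interactions. For interacting atoms they solved the Gross–Pitaevskii equation (GPE) numerically, and saw that the revival shifts and that the revival and its echoes are suppressed.

Here we treat the interacting problem analytically, with no expansion in the second displacement. In Sec. II we state and derive a formula for the whole train of pulses. The main difficulty is that the interaction phase of a single level can be large even when the echoes are unaffected, so the wavefunction cannot be expanded in $u$. We show instead that the interaction acts, over very long times, only through Hartree–Fock level shifts, whose differences can be computed. In Sec. III we discuss how the early echoes depend on the second displacement. In Sec. IV we obtain the laws by which interactions delay, create and destroy pulses.

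The work closest to ours is Refs. [1,5,6,8–10]. Reference [5] studies revival echoes of a Kerr oscillator to second order in the kick. Reference [6] obtains Bessel-function amplitudes for a parametrically kicked Kerr oscillator, and such amplitudes are familiar for classical beam echoes [7]. Reference [8] derives the revival envelope after one displacement of the quartic oscillator. None of Refs. [5,6,8] includes interactions. Reference [9] gives a classical model of interaction-induced localization in the same trap, and Ref. [10] finds numerically that interactions shift revivals in a ring. Persistence of revivals for the cubic Schrödinger equation on a circle, for fixed data of bounded variation, is proved in Ref. [11]. Our proof borrows three techniques: averaging over the trap period [12], normal forms with divisor counting [13], and iteration over short time intervals [14].

## II. Model and Analytical Results

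In oscillator units the GPE is

$$i\partial_t\psi=\Big(H_0+\frac{\beta}{4}x^4+u|\psi|^2\Big)\psi,\qquad H_0=-\frac12\partial_x^2+\frac12x^2,\tag{1}$$

with $\int|\psi|^2dx=1$ and $u$ of either sign. Let $h_n$ be the eigenfunctions of $H_0$, and write $\psi=\sum_n a_nh_n$. We use the protocol of Ref. [1]:

1. At $t=0$ the state is $h_0(x-d_1)$.
2. At $t=\tau$ the state $\psi(x)$ is replaced by $\psi(x-d_2)$.

The parameters that enter are

$$\gamma=\frac{d_1}{\sqrt2},\quad \bar n=\gamma^2,\quad \kappa=\frac{3\beta}{8},\quad T_x=\frac{\pi}{\kappa},\quad z=d_1d_2,\quad \sigma=\frac{\pi\tau}{T_x},$$

$$w=\frac u\kappa,\qquad \lambda=\frac{|w|}{\gamma^2},\qquad \Lambda=\frac{\sqrt2\,ut}{\pi^2d_1^2}.\tag{2}$$

We also set $C_{nm}=\int h_n^2h_m^2\,dx$ and $\ell=\pi^2d_1C_{n_0n_0}$, with $n_0=\lfloor\bar n\rfloor$. Appendix A shows that $\ell=2\ln d_1+O(1)$.

The result is expressed through four functions:

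$$\varrho(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}},\qquad F(y)=\int_0^\infty e^{-\xi^2/2}\sin\xi y\,d\xi,$$

$$E(\phi)=\sum_{k\in\mathbb Z}J_k\big(2z\sin[(k-1)\sigma]\big)e^{ik\phi},$$

$$W(\phi)=4\sum_{k\ge1}J_k(2z\sin k\sigma)\big[\pi\,\mathrm{sgn}(\sin k\sigma)-\ell\sin k\sigma\big]\sin k\phi .$$

Here $J_k$ is a Bessel function and $F$ is a rescaled Dawson function. The shape of a pulse of order $k$ is

$$S_k(\xi)=\int_{-\infty}^{\infty}\!dy\int_0^{2\pi}\!\frac{d\phi}{2\pi}\,\varrho(y)E(\phi)\,e^{i\Lambda[2F(y)+\varrho(y)W(\phi)]-ik\phi-i\xi y}.\tag{3}$$

**Theorem.** *There is an absolute constant $K$ with the following property. Fix $Z\ge1$ and $\epsilon>0$, and let $d_1$ be large. Suppose that*

$$0<\beta\le d_1^{-K},\quad |z|\le Z,\quad 0<\tau\le ZT_x,\quad \tau<t\le d_1^3T_x,\quad|\Lambda|\le Z,$$

$$\mathcal E\equiv\gamma^{-1}+\lambda+\lambda^3\gamma\,(1+t/T_x)\le\gamma^{-\epsilon}.\tag{4}$$

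*Then the solution of Eq. (1) satisfies*

$$\frac{\langle x\rangle+i\langle\hat p\rangle}{d_1}=\sum_{m,k\in\mathbb Z}e^{-i\chi_{mk}}S_k(\xi_{mk})+O(\gamma^{\epsilon/2}\mathcal E),\tag{5}$$

*where*

$$\xi_{mk}=2\pi\gamma\,\frac{t-mT_x-k\tau}{T_x},\qquad \chi_{mk}=(1+2\kappa)(t-k\tau)+\gamma\xi_{mk}+\frac{k\pi}2 .$$

*The constant in the error term depends only on $Z$ and $\epsilon$.*

Terms with $k=0$ are revivals, and terms with $m=0$, $k\ge2$ are ordinary echoes. For $m\ge1$, negative and positive $k$ give the pre- and post-revival echoes.

We now derive Eq. (5). We write $A\lesssim B$ if $|A|\le CB$, and $A\lessapprox B$ if $|A|\le C_\delta\gamma^\delta B$ for every $\delta>0$. The hypotheses give $\lambda t/T_x\lesssim1$, and any quantity $\lessapprox\mathcal E$ tends to zero.

The nonlinearity is locally Lipschitz on the energy space, and norm and energy are conserved between displacements. We have $|u|\le1$ and $\int|\psi|^4dx\le\|\psi\|_\infty^2\le(2\langle H_0\rangle)^{1/2}$. Hence the solution is global, and before and after the second displacement

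$$\langle H_0\rangle\lesssim\gamma^2,\qquad\|\psi\|_\infty^2\lesssim\gamma.\tag{6}$$

We extend sequences by zero to $n<0$ and measure them in the norm

$$\|f\|=\gamma^{1/2}\|f\|_\infty+\|\varpi f\|_2,\qquad \varpi_n=1+\min(|y_n|,\gamma),\qquad y_n=\frac{n-\bar n}{\gamma}.$$

Note that $\|f\|\le3\gamma\|f\|_2$. The initial amplitudes $a_n(0)=e^{-\gamma^2/2}\gamma^n/\sqrt{n!}$ have $\|a(0)\|\lesssim1$. By Stirling's formula and the Poisson tail bound, $\|a(0)-g\|_2\lessapprox\gamma^{-1}$, where $g_n=[\varrho(y_n)/\gamma]^{1/2}$.

**Evolution between displacements.** To first order in $\beta$ the levels are $\omega_n=n+\frac12+\kappa(n^2+n+\frac12)$, with spacing $\nu_n=\omega_{n+1}-\omega_n=1+2\kappa(n+1)$. The Hartree–Fock shift of level $n$ is $\kappa\Omega_n$, where

$$\Omega_n=w\Big[2\sum_mC_{nm}|a_m|^2-C_{nn}|a_n|^2\Big].\tag{7}$$

Let $t_*=0$ or $\tau$, and suppose that $\|a(t_*)\|\lesssim1$ just after the displacement. Appendix B proves that, until the next displacement if there is one,

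$$a_n(t)=e^{-i\omega_n(t-t_*)-i\Theta_n(t)}\big[a_n(t_*)+R_n(t)\big],\qquad \Theta_n=\kappa\int_{t_*}^t\Omega_n\,dt',\qquad\|R\|\lessapprox\mathcal E.\tag{8}$$

Let $\Theta^0_n$ be the phase accumulated up to $\tau$, continued as a constant to $n<0$. Equation (A6) gives $\Theta^0_{n+1}-\Theta^0_n\lessapprox\lambda$.

**The second displacement.** It acts as $D=e^{\mathcal L}$, where

$$(\mathcal Lf)_n=\frac{z}{2\gamma}\Big(\sqrt{n_+}\,f_{n-1}-\sqrt{(n+1)_+}\,f_{n+1}\Big),\qquad n_+=\max(n,0).$$

Replacing both square roots by $\gamma$ gives an operator $\mathcal L_0$, and $\mathcal J=e^{\mathcal L_0}$ is the convolution $(\mathcal Jf)_n=\sum_kJ_k(z)f_{n-k}$.

Since $|\sqrt{n_+}-\gamma|\le|y_n|$, we have $\|(\mathcal L-\mathcal L_0)f\|_2\lesssim\gamma^{-1}\|(1+|y|)f\|_2$. Apply the identity

$$D-\mathcal J=\int_0^1e^{(1-\theta)\mathcal L}(\mathcal L-\mathcal L_0)e^{\theta\mathcal L_0}d\theta$$

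to the part of $f$ with $0\le n\le2\bar n$. The remaining part has $\ell^2$ norm at most $\|f\|/\gamma$, and both operators are unitary. Therefore $\|(D-\mathcal J)f\|_2\lesssim\|f\|/\gamma$. The rapid decay of $J_k(z)$ gives $\|\mathcal Jf\|\lesssim\|f\|$, so $\|Df\|\lesssim\|f\|$. Thus Eq. (8) also applies after $\tau$.

In the convolution we may replace $g_{n-k}$ by $g_n$ and $\Theta^0_{n-k}$ by $\Theta_n^0$, at an $\ell^2$ cost $\lessapprox|k|(\gamma^{-1}+\lambda)$ in the $k$th term. Put $\phi_n=\nu_n\tau-\pi/2$. Then $(\omega_n-\omega_{n-k})\tau=k(\phi_n-\sigma+\pi/2)-\sigma k^2$. For $t>\tau$, up to an $\ell^2$ error $\lessapprox\mathcal E$, we obtain

$$a_n(t)\simeq e^{-i\omega_nt-i\Theta_n^0-i\Theta_n}\,g_n\,G(\phi_n-\sigma),\qquad G(\phi)=\sum_ki^kJ_k(z)e^{ik\phi-i\sigma k^2}.\tag{9}$$

The Fourier coefficients of $e^{iz[\sin(\theta+\chi)-\sin(\theta-\chi)]}$ give Graf's identity,

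$$\sum_jJ_{j+k}(z)J_j(z)e^{i(2j+k)\chi}=i^kJ_k(2z\sin\chi).$$

It follows that

$$\overline{G(\phi-\alpha)}\,G(\phi+\alpha)=\sum_kJ_k\big(2z\sin(k\sigma-\alpha)\big)e^{ik\phi}.\tag{10}$$

For $\alpha=\sigma$ this is $E(\phi)$. For $\alpha=0$ it gives $|G|^2=\sum_k r_ke^{ik\phi}$, with $r_k=r_{-k}=J_k(2z\sin k\sigma)$.

**Differences of the level shifts.** Consider $|y_n|\le\ln\gamma$. In Eq. (A3) we have $\mu^{-1/2}-\gamma^{-1}\lesssim\gamma^{-3}(|m-n|+\gamma\ln\gamma)$. Together with Eq. (A4) and $\|a\|\lesssim1$, this gives

$$\Omega_{n+1}-\Omega_n=\frac{w}{\pi^2d_1}\Big[2\sum_m\frac{|a_m|^2}{m-n-\frac12}-\ell\big(|a_{n+1}|^2-|a_n|^2\big)\Big]\tag{11}$$

up to an error $\lessapprox\lambda/\gamma$.

By Eq. (9), the populations differ from $P_m=g_m^2|G(\phi_m-\sigma)|^2$ by $\lessapprox\mathcal E$ in $\ell^1$. Also $\sum_ng_n^2/|m-n-\frac12|\lessapprox\gamma^{-1}$. So replacing $|a_m|^2$ by $P_m$ changes Eq. (11) by $\lessapprox\lambda\mathcal E$ on average with weight $g_n^2$.

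To evaluate the sum, use the boundedly convergent series

$$\sum_{j\in\mathbb Z+1/2}\frac{e^{ij\theta}}{j}=i\pi\,\mathrm{sgn}\sin\frac\theta2$$

and the Fourier representation of $\varrho$. With $y=y_n+1/(2\gamma)$ they give

$$\sum_m\frac{\varrho(y_m)\,e^{2ik\sigma(m-n-1/2)}}{m-n-\frac12}=\frac i2\int e^{-\xi^2/2+i\xi y}\,\mathrm{sgn}\sin\Big(k\sigma+\frac{\xi}{2\gamma}\Big)d\xi .$$

For $k=0$ the right side is $-F(y)$, up to an exponentially small term. For $\sin k\sigma\ne0$ the sign is constant on $|\xi|<2\gamma|\sin k\sigma|$, so the right side is $i\pi\varrho(y)\,\mathrm{sgn}(\sin k\sigma)+O(1/(\gamma|\sin k\sigma|))$. The small denominator is harmless, because $|r_k|\le|\sin k\sigma|Z^{|k|}/|k|!$ for $k\neq0$.

Since $\phi_m-\sigma=\phi_n+2\sigma(m-n-\frac12)$, we find, uniformly in $\sigma$,

$$\gamma\sum_m\frac{P_m}{m-n-\frac12}=-F(y_n)-2\pi\varrho(y_n)\sum_{k\ge1}r_k\,\mathrm{sgn}(\sin k\sigma)\sin k\phi_n+O(\gamma^{-1}),$$

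$$\gamma(P_{n+1}-P_n)=-4\varrho(y_n)\sum_{k\ge1}r_k\sin k\sigma\,\sin k\phi_n+O(\gamma^{-1}).$$

We now integrate Eq. (11) in time. Replacing $t-\tau$ by $t$ costs $\lessapprox\lambda$, and the levels with $|y_n|>\ln\gamma$ have negligible weight. Thus

$$\sum_ng_n^2\,\Big|\Theta_{n+1}-\Theta_n+\Lambda\big[2F(y_n)+\varrho(y_n)W(\phi_n)\big]\Big|\lessapprox\mathcal E.\tag{12}$$

**Summation.** The left side of Eq. (5) equals $\gamma^{-1}\sum_n\sqrt{n+1}\,\bar a_na_{n+1}$. Replacing $\sqrt{n+1}$ by $\gamma$ costs $O(\gamma^{-1})$. For $n\le2\bar n$ this follows from $\|a\|\lesssim1$. For $n>2\bar n$ it follows from Eq. (6) and the Cauchy–Schwarz inequality. Equations (9), (10) and (12) then turn the sum into

$$\frac1\gamma\sum_{n\in\mathbb Z}\varrho(y_n)E(\phi_n)\,e^{i\Lambda[2F(y_n)+\varrho(y_n)W(\phi_n)]}\,e^{-i\nu_nt},$$

with an error $\lessapprox\mathcal E$. The summand is smooth and periodic in $\phi$ and is a Schwartz function of $y$. Expanding it in a Fourier series in $\phi$ and applying Poisson summation in $n$ gives Eq. (5). This completes the derivation.

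## III. Dependence on the size of the second displacement

In this section and the next we let $d_1\to\infty$ with $z$ fixed and with $\tau/T_x$ a fixed irrational number. If $\Lambda\ell$ stays bounded, integration by parts gives $S_k(\xi)\lesssim(1+|k|)^{-2}(1+|\xi|)^{-2}$. The same holds for bounded $\Lambda$ if $d_2=0$. By dominated convergence the pulses then separate, and the envelope of $\langle x\rangle$ near $mT_x+k\tau$ is $d_1|S_k(\xi_{mk})|+o(d_1)$. For rational $\tau/T_x$, coinciding pulses must be added as in Eq. (5).

Consider first a bounded number of revivals. Condition (4) then allows

$$|u|\le\beta d_1^{5/3-\epsilon},\tag{13}$$

and $\Lambda\ell\to0$. Equation (3) reduces to a Gaussian pulse of height

$$d_1\Big|J_k\Big(2d_1d_2\sin\frac{(k-1)\pi\tau}{T_x}\Big)\Big|.\tag{14}$$

For $u=0$, Eq. (14) is the counterpart, for a displacement, of the Bessel amplitudes of Refs. [6,7]. The theorem shows that it holds in the quartic trap throughout the range (13). At the upper end of that range the nominal interaction phase of a level, $\lambda\gamma$, is of order $d_1^{2/3-\epsilon}$.

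For small $z$ the height (14) is proportional to $d_1^{|k|+1}d_2^{|k|}$. This contains the laws $d_1^2d_2$ for $k=-1$ and $d_1^3d_2^2$ for $k=\pm2$ found in Ref. [1]. At leading order in $d_1$ it also confirms the power $d_2^{|k|}$ suggested there for general $k$. The exception is $k=1$, where Eq. (14) vanishes. The response of size $d_2$ found at $mT_x+\tau$ in Ref. [1] is of lower order.

For larger $z$ the pulses saturate. The revival first vanishes at $2|z\sin\sigma|\approx2.405$. The principal pre-revival echo reaches its greatest height, about $0.58\,d_1$, at $2|z\sin2\sigma|\approx1.841$.

## IV. Atom-atom interactions

For $\beta\le|u|\le\beta d_1^{3/2-\epsilon}$, the theorem covers every bounded range of $\Lambda$. We can therefore follow the pulses through their decay.

**One displacement.** If $d_2=0$, then $E=1$ and $W=0$. Only the revivals remain, with shape

$$S_0(\xi)=\int\varrho(y)\,e^{2i\Lambda F(y)-i\xi y}\,dy.\tag{15}$$

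Gaussian integration gives $\int\varrho\,yF\,dy=\frac12$ and $\int\varrho F^2dy=\pi/(6\sqrt3)$. Since $F$ is odd,

$$S_0(\xi)=1-\frac12(\xi-\Lambda)^2-\Big(\frac{\pi}{3\sqrt3}-\frac12\Big)\Lambda^2+O(\xi^4+\Lambda^4).$$

For small $\Lambda$ the peak has height $d_1(1-0.105\,\Lambda^2)$ and lies at $\xi\simeq\Lambda$. This corresponds to a change of the revival period by

$$\frac{\delta T_x}{T_x}=\frac{8u}{3\pi^2\beta d_1^3}.\tag{16}$$

Repulsion thus delays the revivals and attraction advances them.

The zeros of $F''$ are isolated. Van der Corput's second-derivative estimate therefore gives $\sup_\xi|S_0|\to0$ as $|\Lambda|\to\infty$. The revivals are intact for $t\ll d_1^2/|u|$ and fade on that time scale.

**Two displacements.** The second displacement modulates the populations from one level to the next. The self-interaction term of Eq. (7), which carries the large factor $\ell$, converts this into a modulation of the level spacings. The relevant variable is now $\Gamma=\Lambda\ell$. At fixed $\Gamma$ we have $\Lambda\to0$, and

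$$S_k(\xi)\to\int dy\int_0^{2\pi}\frac{d\phi}{2\pi}\,\varrho(y)E(\phi)\,e^{-i\Gamma\varrho(y)Y(\phi)-ik\phi-i\xi y},\tag{17}$$

where $Y(\phi)=4\sum_{k\ge1}r_k\sin k\sigma\sin k\phi$.

To first order in $z$, we have $E=1+z\sin2\sigma\,e^{-i\phi}$ and $Y=4z\sin^2\sigma\sin\phi$. Hence

$$S_{1}=-\frac{z\Gamma\sin^2\sigma}{\sqrt\pi}e^{-\xi^2/4},\qquad S_{-1}=z\sin2\sigma\,e^{-\xi^2/2}+\frac{z\Gamma\sin^2\sigma}{\sqrt\pi}e^{-\xi^2/4}.\tag{18}$$

The interactions therefore create a post-revival echo at $mT_x+\tau$, of height $d_1^2|d_2\Gamma|\sin^2\sigma/\sqrt\pi$. For $\Gamma$ of order one, it is larger by a factor of order $d_1^2$ than the ideal-gas response of Ref. [1]. Repulsion also strengthens the pre-revival echo if $\tau<T_x/2$.

At large $|\Gamma|$ all pulses disappear. For $z\ne0$ and $k>2|z|$ we have $r_k\neq0$, because the first positive zero of $J_k$ exceeds $k$. The analytic function $Y$ is therefore nonzero almost everywhere. Wherever $Y(\phi)\ne0$, van der Corput's estimate shows that the $y$ integral in Eq. (17) tends to zero, uniformly in $\xi$. By dominated convergence, the right side of Eq. (17) tends to zero uniformly in $k$ and $\xi$ as $|\Gamma|\to\infty$. Any fixed $z\neq0$ thus shortens the lifetime of the revivals and their echoes to

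$$t\sim\frac{d_1^2}{|u|\ln d_1}.\tag{19}$$

## V. Summary and Conclusions

We have derived from the GPE a single formula, Eq. (5), for the echoes, revivals and revival echoes of a twice-displaced condensate. It extends the second-order, noninteracting model of Ref. [1] to all orders in $d_1d_2$ and in $ut/d_1^2$, with a controlled error. It yields the pulse heights (14), the shift (16), the interaction-induced echo (18) and the lifetime (19).

The result has two limitations. First, the exponent $K$ is large, and we have not tried to optimize it. Second, condition (4) requires $\lambda\ll1$, so interaction effects of order one are established only at late revivals. Equation (15) suggests that the first revival is lost at $|u|\sim\beta d_1^2$, but we have not proved this. The interacting simulations of Ref. [1] have $\lambda>10$. They show a shift and a suppression of the kind found here, but they lie outside the theorem.

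## Appendix A: Bounds on the interaction matrix elements

Mehler's formula states that

$$\sum_nh_n(x)^2X^n=[\pi(1-X^2)]^{-1/2}e^{-x^2(1-X)/(1+X)}.$$

Integrating the product of two copies gives the generating function $[2\pi(1-X)(1-X')(1-XX')]^{-1/2}$ for $C_{nm}$. Thus

$$C_{nm}=\frac1{\sqrt{2\pi}}\sum_jc_jc_{n-j}c_{m-j},\tag{A1}$$

where $c_j$ are the Taylor coefficients of $(1-X)^{-1/2}$. They satisfy

$$c_j=[\pi(j+1)]^{-1/2}\big[1+O\big((j+1)^{-1}\big)\big],\qquad\sum_jc_jc_{n-j}=1.$$

Let $\mu=1+\max(n,m)$. Splitting the sum at half the larger index gives

$$C_{nm}\lesssim\mu^{-1/2}\ln(1+\mu).\tag{A2}$$

For $m=n$ the same splitting gives $C_{nn}=[\ln n+O(1)]/(\pi^2\sqrt{2n})$, so $\ell=\ln\bar n+O(1)$.

We next show that

$$C_{n+1,m}-C_{nm}=\frac{1}{\pi^2\sqrt{2\mu}\,(m-n-\frac12)}+O\big(\mu^{-3/2}\ln(1+\mu)\big).\tag{A3}$$

The left side is $(2\pi)^{-1/2}\sum_jc_jc_{m-j}e_{n+1-j}$. Here $e_j=c_j-c_{j-1}=O((j+1)^{-3/2})$ are the coefficients of $(1-X)^{1/2}$. There are three cases.

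- If $m\le n/2$, then $e_{n+1-j}\lesssim\mu^{-3/2}$. The left side and the main term are both $O(\mu^{-3/2})$.
- If $n+1\le m/2$, use $\sum_jc_je_{n+1-j}=0$ to replace $c_{m-j}$ by $c_{m-j}-c_{m-n-1}\lesssim(n+1-j)\mu^{-3/2}$. Since $j|e_j|\lesssim c_j$, both are again $O(\mu^{-3/2})$.
- Otherwise $M=\min(m,n+1)$ is comparable to $\mu$. The sum is $\sum_{i=0}^Mc_{M-i}t_i$, with $t_i=c_{m-M+i}\,e_{n+1-M+i}\lesssim(i+1)^{-2}$.

In the last case we replace the sum by $c_M\sum_{i\ge0}t_i$. The terms with $i\le M/2$ have $c_{M-i}-c_M\lesssim iM^{-3/2}$ and cost $O(M^{-3/2}\ln(1+M))$. The others cost $O(M^{-3/2})$. The series $\sum t_i$ is the Fourier coefficient of order $n+1-m$ of

$$(1-e^{i\theta})^{1/2}(1-e^{-i\theta})^{-1/2}=-ie^{i\theta/2},\qquad 0<\theta<2\pi,$$

and equals $1/[\pi(m-n-\frac12)]$. Finally $c_M=(\pi\mu)^{-1/2}+O((1+|m-n|)\mu^{-3/2})$. This proves Eq. (A3).

Adding the cases $m=n$ and $m=n+1$ of Eq. (A3) gives $C_{n+1,n+1}-C_{nn}\lesssim n^{-3/2}\ln n$ for $n\ge2$. Hence

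$$C_{nn}-\frac{\ell}{\pi^2d_1}\lessapprox\gamma^{-2}\qquad\text{for }|y_n|\le1+\ln\gamma.\tag{A4}$$

Let $\Omega_n(f,f')$ denote Eq. (7) with $|a_m|^2$ replaced by $\bar f_mf'_m$. The terms with $m<\bar n/2$ have $\sum_m|f_mf_m'|\le4\gamma^{-2}\|f\|\|f'\|$. For the others we use Eqs. (A2) and (A3), with the sup norm for $|m-n|\le\gamma$ and the $\ell^2$ norm otherwise. This gives, for all $n\ge0$,

$$\Omega_n(f,f')\lesssim\lambda\gamma\ln\gamma\,\|f\|\|f'\|,\tag{A5}$$

$$\Omega_{n+1}(f,f')-\Omega_n(f,f')\lesssim\lambda\ln\gamma\,\|f\|\|f'\|.\tag{A6}$$

Finally, define

$$M_{pq}(f,f',f'')_n=w\,\bar f_{n+p+q}f'_{n+p}f''_{n+q}\int h_nh_{n+p}h_{n+q}h_{n+p+q}\,dx .$$

The integral is at most $(C_{n,n+p+q}C_{n+p,n+q})^{1/2}$ in modulus. If $2n+p+q\ge\bar n/2$, this is $\lesssim\gamma^{-1}\ln\gamma$. Otherwise it is $O(1)$, all four indices are below $\bar n/2$, and each amplitude is at most $2/\gamma$ times the norm of its sequence. In either case, the integral times any two amplitudes is $\lesssim\gamma^{-2}\ln\gamma$ times their norms. Since $\varpi_n\le\varpi_{n+p}+\varpi_{n+q}+\varpi_{n+p+q}$, we obtain

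$$\|M_{pq}(f,f',f'')\|\lesssim\lambda\ln\gamma\,\|f\|\|f'\|\|f''\|,\tag{A7}$$

uniformly in $p$ and $q$.

## Appendix B: Derivation of Eq. (8)

**1. Removal of the fast terms.** Put $b_n=e^{i\omega_nt}a_n$ and $s=\kappa t$, and let a dot denote $d/ds$. Equation (1) becomes

$$i\dot b_n=\frac23\sum_{m\ne n}\langle n|x^4|m\rangle e^{i(\omega_n-\omega_m)t}b_m+we^{i\omega_nt}\int h_n|\psi|^2\psi\,dx.$$

Let $N=\lceil\gamma^{30}\rceil$. By Eq. (6), the modes above $N$ have $\ell^2$ norm $\lesssim\gamma^{-14}$. Dropping them from the cubic term costs $\lesssim|w|\gamma^{-13}\le\gamma^{-11}$ in $\ell^2$. Also, for $n\le N+4$, $\dot b_n$ is bounded by a fixed power of $N$.

For $n\le N$ a finite sum remains. The cubic terms that conserve the number of quanta are $e^{2ipqs}M_{pq}(b,b,b)$, with all four indices restricted to $[0,N]$. Those with $pq=0$ add up to $\Omega(b)b$, where $\Omega(b)=\Omega(b,b)$.

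Every other term has the form $e^{ijs/\kappa}\Psi(s)$, with $j$ a nonzero integer and with $\Psi$ and $\dot\Psi$ bounded by a fixed power of $N$. Integrating by parts, and using $s\lesssim\gamma^3$, shows that their total integral from $s_*=\kappa t_*$ is at most $\kappa$ times a fixed power of $N$. We subtract their contribution from $(b_n)_{n\le N}$ and keep the name $b$.

If $K$ is large enough, the new $b$ is within $O(\gamma^{-14})$ of the old one in $\ell^2$, and it satisfies

$$i\dot b=\Omega(b)b+\mathcal R+\zeta,\qquad\mathcal R={\sum}'e^{2ipqs}M_{pq}(b,b,b),\qquad\|\zeta\|_2\le\gamma^{-10}.\tag{B1}$$

The prime denotes the sum over $0<|p|,|q|\le N$. This change alters $\Theta_n$ by only $O(\gamma^{-9})$. It therefore suffices to prove Eq. (8) for the system (B1).

**2. Short intervals.** Let $I=[s_0,s_0+L]$ with $L\le1$. For a sequence-valued function on $I$, let $\|f\|_I$ be the infimum of $\sum_j\|f_j\|$ over all representations $f(s)=\sum_jf_je^{i\theta_js}$ with real $\theta_j$.

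This is a Banach norm that dominates $\sup_I\|f\|$. Expanding each factor shows that multilinear bounds such as (A5)–(A7) carry over to it. For multipliers we use the same construction with the sup norm.

Even reflection and the Cauchy–Schwarz inequality for Fourier series give

$$\Big\|\int_{s_0}^s\zeta\,ds'\Big\|_I\lesssim L\gamma\sup_I\|\zeta\|_2.$$

The same argument for scalars, together with direct integration, gives

$$\Big\|\int_{s_0}^se^{i\theta s'}ds'\Big\|_I\lesssim Q(\theta)\equiv\min(L,|\theta|^{-1}).$$

A nonzero integer $j$ has $O_\delta(|j|^\delta)$ divisors for every $\delta>0$ [15]. Hence

$$\sup_\theta{\sum}'Q(\theta\pm2pq)\lessapprox\sup_\theta\sum_{|j|\le N^2}Q(\theta+2j)\lessapprox1.\tag{B2}$$

The frequency $2pq$ does not depend on $n$. Expanding the three factors of $\mathcal R$ and using (A7) and (B2) therefore gives

$$\Big\|\int_{s_0}^s\mathcal R\,ds'\Big\|_I\lessapprox\lambda\|b\|_I^3,$$

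and likewise for differences. By (A5), the integral of $\Omega(b)b$ has norm $\lesssim L\lambda\gamma\ln\gamma\,\|b\|_I^3$.

Let $B\geq1$ bound $\|b(s_*)\|$, and choose $L=\min\{1,c/(\lambda\gamma\ln\gamma)\}$ with $c$ small in terms of $B$. If $\|b(s_0)\|\le2B$, the integral form of Eq. (B1) is a contraction on the ball of radius $4B$. By uniqueness for the ordinary differential equation,

$$\|b\|_I\le4B.\tag{B3}$$

Moreover $\Theta=\int_{s_*}^s\Omega(b)\,ds'$ is real, and $\Theta-\Theta(s_0)$ has bounded multiplier norm on $I$. Hence $e^{i\Theta}$ also has bounded multiplier norm.

**3. Iteration.** Define

$$v=e^{i\Theta}b,\qquad\mathcal B=e^{i\Theta}{\sum}'\frac{e^{2ipqs}}{2pq}M_{pq}(b,b,b).$$

Then $\|v\|=\|b\|$. Since $\sum'|pq|^{-1}\lessapprox1$, we have $\|\mathcal B\|\lessapprox\lambda$ whenever (B3) holds. In the derivative of $v+\mathcal B$ the terms $e^{i\Theta}\mathcal R$ cancel, leaving

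$$\frac{d}{ds}(v+\mathcal B)=-ie^{i\Theta}\zeta+e^{i\Theta}{\sum}'\frac{e^{2ipqs}}{2pq}\Big[i\Delta_{pq}M_{pq}(b,b,b)+M_{pq}(\eta,b,b)+M_{pq}(b,\eta,b)+M_{pq}(b,b,\eta)\Big].$$

Here $\eta=-i(\mathcal R+\zeta)$ and $(\Delta_{pq})_n=\Omega_n+\Omega_{n+p+q}-\Omega_{n+p}-\Omega_{n+q}$.

We integrate over any part of $I$, expanding $e^{i\Theta}$ and every factor $b$ in exponentials. These expansions do not depend on $p$ or $q$. There are three kinds of term.

- Telescoping (A6) bounds $\Delta_{pq}$ by a quantity $\lessapprox\lambda\min(|p|,|q|)\le\lambda|pq|$. Applying (A7), and (B2) to the sum over $p,q$, shows that this term contributes $\lessapprox\lambda^2$.
- In the terms containing $\mathcal R$, fix $p,q$ and apply (B2) to the sum inside $\mathcal R$. This gives $\lessapprox\lambda^2/|pq|$, and the sum over $p,q$ is $\lessapprox\lambda^2$.
- The terms containing $\zeta$ contribute $\lesssim L\gamma^{-9}$.

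The number of intervals needed to reach time $s$ is $\lessapprox(1+\lambda\gamma)(1+s)$. The function $\mathcal B$ is the same on all of them, so its increments telescope. Using $\lambda s\lesssim1$, we obtain

$$\|v(s)-v(s_*)\|\lessapprox\lambda+\lambda^2(1+\lambda\gamma)(1+s)+\gamma^{-6}\lesssim\mathcal E.$$

For large $\gamma$ this keeps $\|b\|\le2B$ at the start of each interval, which closes the induction. Since $b=e^{-i\Theta}v$, Eq. (8) follows.
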